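\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\De}{\mathcal D^e}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\kk}{\mathbf k}
\newcommand{\gc}{\operatorname{gc}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ev}{\operatorname{ev}}

\title{Lie algebras of ordinary differential operators\\ and antiinvolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We describe the finitely generated Lie algebras of ordinary differential
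operators, with coefficients in the function field of a complex curve, whose
growth is faster than linear. Each of them has an ideal $[C,C]$ or $[K,K]$,
where $C$ is an associative algebra of differential operators and $K$ is the
space of skew elements for an antiinvolution of $C$. The quotient by this ideal
has at most linear growth. In particular the simple ones come from simple
associative algebras. No conformal structure, grading or Virasoro element is
assumed.
\end{abstract}

\section{Introduction: definitions and first tools}

Differential operators on the circle form a Lie algebra whose central extension
is the algebra $W_{1+\infty}$ of conformal field theory, and whose local
structure is recorded by the general Lie conformal algebra $\gc_1$ \cite{K}.
Its familiar large subalgebras are all built from associative algebras. In this
paper we prove that, for finitely generated subalgebras, growth alone forces
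this.

Let $X$ be a smooth projective complex curve and $F$ its field of rational
functions. Fix a nonconstant $t\in F$ and put $\partial=d/dt$. We work in the
algebra $\D=F[\partial]$, which is simple with center $\C$. It contains the Weyl
algebra $A_1=\C[t][\partial]$ and the algebra $\C[t,t^{-1}][\partial]$ of
operators on the circle. We write
$$
[a,b]=ab-ba,\qquad a\circ b=ab+ba .
$$
For subspaces these symbols denote linear spans. For a Lie subalgebra
$L\subset\D$ we put $L'=[L,L]$ and $L''=[L',L']$. A subspace $Y$ is
\emph{$L$-stable} if $[L,Y]\subset Y$, and \emph{nonscalar} if
$Y\not\subset\C$. The \emph{growth} of a finitely generated Lie algebra is the
dimension of the span of the commutators of length at most $n$ in its
generators, as a function of $n$.

Any associative subalgebra $C\subset\D$, with or without unit, gives a Lie
algebra $[C,C]$. An \emph{antiinvolution} of $C$ is a linear map $*$ with
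$a^{**}=a$ and $(ab)^*=b^*a^*$. It gives the Lie algebras
$K=\{a\in C\mid a^*=-a\}$ and $[K,K]$. For example, if $\dagger$ denotes the
formal adjoint and $j\geq0$, we may take
\begin{equation}\label{example}
C=A_1\partial^j,\qquad (a\partial^j)^*=(-1)^ja^\dagger\partial^j .
\end{equation}

The problem of deciding whether there is anything else has been studied mainly
for subalgebras of $\gc_N$. These correspond to Lie algebras of $N\times N$
matrix operators spanned by the modes of local fields, so they are invariant
under translations. The irreducible ones of finite rank were found by D'Andrea
and Kac \cite{DK}. De Sole and Kac \cite{DSK} classified the irreducible ones of
infinite rank that are normalized by the $\operatorname{sl}_2$ of a scalar
Virasoro element. For $N=1$ their list consists of the conformal algebras
attached to $C$ and $K$ in (\ref{example}). Boyallian, Kac and Liberati
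\cite{BKL} conjectured that all irreducible subalgebras of infinite rank arise
from associative conformal algebras in the same two ways. Zelmanov \cite{Z}
treated simple subalgebras containing the current algebra of
$\operatorname{sl}_2$, and Kolesnikov \cite{Ko} proved the associative version
of the conjecture. All these results rest on the conformal structure.

The results known to us without that structure concern small subalgebras. The
finite-dimensional Lie subalgebras of $A_1$ are classified in \cite{RST}.
Buzaglo and Ingalls \cite{BI} describe the infinite-dimensional Lie algebras of
vector fields on affine curves. The closest abstract analogue of our result is
the theorem of Bahturin, Baranov and Zalesski \cite{BBZ}: an
infinite-dimensional simple Lie subalgebra of a locally finite associative
algebra is of the form $[K,K]$, for an associative algebra with antiinvolution.

Our main result, Theorem \ref{main}, says that a finitely generated Lie
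subalgebra $L\subset\D$ either has at most linear growth, or has an ideal
$[C,C]$ or $[K,K]$ with a quotient of at most linear growth. We deduce a
description of the simple subalgebras, and a criterion for a finite set of
operators to generate $A_1$ as a Lie algebra. We treat scalar operators only,
and we do not classify the algebras of linear growth, which play the role of
conformal algebras of finite rank.

We begin with a test for growth. For a subspace $Y\subset\D$, let
$\gr_kY\subset F$ be the space of coefficients of $\partial^k$ in the elements
of $Y$ of order at most $k$. We call a Lie subalgebra $L$ \emph{thick} if
$$
\dim\gr_mL\geq3\quad\text{for some } m\geq2 .
$$
We call a subspace $Y$ \emph{ample} if for every $r$ there are infinitely many
$k$ with $\dim\gr_kY\geq r$. Recall that
\begin{equation}\label{bracket}
[f\partial^m+\cdots,\ g\partial^k+\cdots]=(mfg'-kf'g)\,\partial^{m+k-1}+\cdots .
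\end{equation}

\begin{lemma}\label{ample}
If $L$ is thick, every nonscalar $L$-stable subspace $Y$ is ample.
\end{lemma}
\begin{proof}
Let $\dim\gr_mL\geq3$ with $m\geq2$. By (\ref{bracket}), $Y$ contains an element
$v$ of order $k\geq1$. Choose a general point $p\in X$. Then $t-t(p)$ is a local
coordinate, and the leading coefficient of $v$ is regular and nonzero at $p$.
Moreover $L$ contains elements $a_0,a_1,a_2$ of order $m$ such that the leading
coefficient of $a_j$ vanishes at $p$ to order exactly $j$, because the Wronskian
of three independent functions is nonzero.

Say that an operator has type $(i,l)$ if it has order $l$ and its leading
coefficient vanishes to order $i$ at $p$. By (\ref{bracket}), $\ad a_j$ takes
type $(i,l)$ to type $(i+j-1,l+m-1)$ if $mi\neq jl$. This holds for $j=1,2$
whenever $i<l/m$. Put $k_n=k+n(m-1)$, so that $k_n/m>n/2$. By induction, $n$
brackets applied to $v$ produce all types $(i,k_n)$ with $0\leq i\leq n/2$.
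Hence $\dim\gr_{k_n}Y>n/2$.
\end{proof}

The algebra $\De=\D\otimes\D^{\mathrm{op}}$ acts on $\D$ by left and right
multiplications. It is simple, so this action is faithful. The next lemma says
that it stays faithful on ample subspaces.

\begin{lemma}\label{faithful}
If $Y$ is ample and $0\neq\theta\in\De$, then $\theta Y$ is ample.
\end{lemma}
\begin{proof}
We have $\partial\cdot g\partial^k=g\partial^{k+1}+g'\partial^k$ and
$g\partial^k\cdot f=\sum_j\binom kjgf^{(j)}\partial^{k-j}$. It follows that
$$
\theta(g\partial^k)=\sum_{j\geq0}\big(\theta_j(k)g\big)\,\partial^{k+d-j},
\qquad g\in F,\ k\geq0,
$$
for some integer $d$ and some differential operators $\theta_j(k)$ depending
polynomially on $k$. We may choose $d$ so that $\theta_0\neq0$. For all but
finitely many $k$, the operator $\theta_0(k)$ is nonzero of bounded order, so
its kernel has bounded dimension. It maps $\gr_kY$ into $\gr_{k+d}\theta Y$.
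\end{proof}

In particular, for thick $L$ the subspaces $L,L',L''$ are ample. Also $[v,Y]$ is
ample whenever $v$ is nonscalar and $Y$ is ample. We will use these facts
freely.

To measure growth, take an effective divisor $Z$ on $X$ such that $\partial$
maps $H^0(nZ)$ into $H^0((n+1)Z)$ for all $n\geq0$, and put
$$
W_n=\sum_{j=0}^nH^0((n-j)Z)\,\partial^j .
$$
Then $W_nW_{n'}\subset W_{n+n'}$ and $\dim W_n/W_{n-1}=O(n)$. Any finite subset
of $\D$ lies in some $W_n$ for a suitable $Z$.

\begin{corollary}\label{growth}
Let $L\subset\D$ be a finitely generated Lie subalgebra.

{\bf (i)} If $L$ is not thick, its growth is at most linear. If $L$ is thick,
its growth is quadratic.

{\bf (ii)} If $L$ is thick and $I$ is a nonscalar ideal of $L$, then $L/I$ has
at most linear growth.
\end{corollary}
\begin{proof}
The commutators of length at most $n$ lie in $W_{cn}$ for some $c$. If $L$ is
not thick, then $\dim L\cap W_n\leq2\dim H^0(nZ)+2n$. If $L$ is thick, the proof
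of Lemma \ref{ample} gives a quadratic lower bound. This proves (i).

For (ii), take $s\in I$ of positive order, say $s\in W_d$. By (\ref{bracket}),
the centralizer of $s$ has at most one independent leading coefficient in each
order. Since $\ad s$ maps $L\cap W_n$ to $I\cap W_{n+d}$, we get
$$
\dim L\cap W_n\leq\dim I\cap W_{n+d}+n+1\leq\dim I\cap W_n+O(n).\qedhere
$$
\end{proof}

The proof of the main theorem has two parts. In Sections 2 and 3 we show that
the operators $v\mapsto a\circ(a'\circ v)$, for $a,a'\in L$, are fractions of
adjoint operators, after a shift of $L$ by scalars. This is analogous to
Larsen's alternative \cite{Ka}, in which a group is recognized as classical from
its action on $V\otimes V^*$. In Section 4 we remove the denominators and
construct $C$. The identities used there are in the style of Herstein \cite{H},
and the last step follows the treatment of the spaces $V_\pm$ in
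\cite[Section 4.1]{DSK}.

\section{The skew field generated by the adjoint action}

In this section and the next, $L\subset\D$ is any thick Lie subalgebra.

\subsection{The skew field $E$}

For $a\in\D$, let $x_a,y_a\in\De$ be left and right multiplication by $a$. Put
$$
\Delta_a=x_a-y_a,\qquad u_a=x_a+y_a ,
$$
so that $\Delta_av=[a,v]$ and $u_av=a\circ v$. One has
\begin{equation}\label{rel}
[\Delta_a,\Delta_{a'}]=[u_a,u_{a'}]=\Delta_{[a,a']},\qquad
[\Delta_a,u_{a'}]=u_{[a,a']} .
\end{equation}

Filter $\De$ by total order. The associated graded algebra is the commutative
domain $(F\otimes F)[\xi_1,\xi_2]$. If $a=f\partial^m+\cdots$, the symbols of
$x_a$ and $y_a$ are $f(t_1)\xi_1^m$ and $f(t_2)\xi_2^m$. The Poisson bracket has
opposite signs in the two factors.

A finitely generated subalgebra of $\De$ has growth $O(n^4)$, as one sees from
the spaces $W_n\otimes W_n$. So $\De$ contains no free algebra of rank two, and
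all its subalgebras are Ore domains \cite[\S8.1]{MR}. Let $Q$ be the skew field
of fractions of $\De$. Order and symbol extend to $Q$. The symbol is
multiplicative, and commuting elements have Poisson commuting symbols.

Let $B\subset\De$ be the unital algebra generated by the $\Delta_a$, $a\in L$.
Let $B_+$ be the span of the nonempty products of these generators, and let
$E\subset Q$ be the skew field of fractions of $B$. Note that $BL\subset L$. For
any $\theta_1,\dots,\theta_n\in E$ there is a nonzero $\beta\in B$ with
$\theta_i\beta\in B$ for all $i$.

The following growth argument goes back to Borho and Kraft \cite{BK}.

\begin{lemma}\label{algebraic}
The powers of any $\theta\in\De$ are right linearly dependent over $E$.
\end{lemma}
\begin{proof}
Choose $a_1,\dots,a_4\in L$ of the same order $m\geq1$, with linearly
independent leading coefficients $f_i$. The symbols of the $\Delta_{a_i}$ are
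$f_i(t_1)\xi_1^m-f_i(t_2)\xi_2^m$. Their Jacobian is a nonzero multiple of
$$
\det\big(f_i(t_1),\,f_i'(t_1),\,f_i(t_2),\,f_i'(t_2)\big).
$$
Near the diagonal this determinant begins with a nonzero constant times
$(t_1-t_2)^4$ times the Wronskian of the $f_i$, so it is nonzero. Hence the
ordered monomials in the $\Delta_{a_i}$ are linearly independent.

Let $\mathcal W$ be the span of $1$, $\theta$ and the $\Delta_{a_i}$, so that
$\dim\mathcal W^n\leq cn^4$ for some $c$. If $1,\theta,\dots,\theta^d$ are right
independent over $B$, then $(d+1)\binom{n+4}4\leq c(n+d)^4$ for all $n$. This
bounds $d$.
\end{proof}

\subsection{Good operators}

Fix an element $b\in L$ of order $k\geq1$. We call an element
$a=f\partial^m+\cdots$ of $L$, of order $m\geq2$, \emph{good} if:
\begin{enumerate}
\item[(G1)] $f$ has a simple zero at a point $p$ where $t-t(p)$ is a local
coordinate and the leading coefficient of $b$ is regular and nonzero;
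\item[(G2)] the equation $g'-\dfrac{f'}{mf}\,g=1$ has no solution $g\in F$.
\end{enumerate}
The second condition says that $f^{-1/m}dt$ has no algebraic primitive.

\begin{lemma}\label{dense}
Every finite-dimensional subspace of $L$ is contained in a finite-dimensional
subspace of $L$ in which the good elements are Zariski dense.
\end{lemma}
\begin{proof}
Choose $m\geq2$, larger than the orders in the given subspace, with
$\dim\gr_mL\geq3$. Adjoin $a_0,a_1,a_2$ as in the proof of Lemma \ref{ample},
for a general point of $X$, and let $f_j$ be their leading coefficients. Take a
small disc around this point. For $(c_0,c_1,c_2)$ in a nonempty open set near
$(0,0,1)$, in the classical topology, we have on this disc
$$
f=c_0f_0+c_1f_1+c_2f_2=(t-\tau_1)(t-\tau_2)h(t),
$$
with $\tau_1\neq\tau_2$ and $h$ close to a nonzero constant. So (G1) holds.

Suppose that $g$ solves the equation in (G2). Then $gf^{-1/m}$ is a primitive of
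$f^{-1/m}$. Comparing leading terms in the equation shows that $g$ has a simple
zero at each $\tau_i$, so this primitive tends to $0$ there. Thus the integral
of $f^{-1/m}$ over the segment $[\tau_1,\tau_2]$ vanishes. But this integral is
a nonzero multiple of
$$
\int_0^1\big(s(1-s)\big)^{-1/m}\,h\big(\tau_1+s(\tau_2-\tau_1)\big)^{-1/m}ds\neq0 .
$$
So (G2) holds as well.
\end{proof}

For a good element $a$ we introduce
$$
\tilde F=F(w),\quad w^m=f,\qquad \eta=w\xi,\qquad \delta=w\,\frac d{dt}.
$$
By (G1), $\tilde F$ is a cyclic extension of $F$ of degree $m$. The symbol of
$a$ is $\eta^m$. The Poisson bracket with it acts on $\tilde F(\eta)$ as
$m\eta^{m-1}\delta$, where $\delta\eta=0$. If $s\in\tilde F$ satisfied
$\delta s=1$, its component in $Fw^{-1}$ would give a solution of the equation
in (G2). Therefore
\begin{equation}\label{nonexact}
1\notin\delta\tilde F .
\end{equation}

\begin{lemma}\label{indep}
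If $a$ is good, the elements $a^iba^j$, $i,j\geq0$, are linearly independent.
\end{lemma}
\begin{proof}
It is equivalent to prove that the elements $a^i(\ad a)^jb$ are independent.
Write the symbol of $b$ as $h\eta^k$, with $h\in\tilde F$. At the point over
$p$, the function $w$ is a local parameter, $h$ has a pole of order $k$, and
$\delta$ is a unit times $w^{2-m}d/dw$. So $\delta^jh$ has a pole of order
$k+j(m-1)$, and these functions are linearly independent. The symbol of
$a^i(\ad a)^jb$ is $m^j(\delta^jh)\,\eta^{mi+(m-1)j+k}$. Two different elements
of the same order have different $j$, and the claim follows.
\end{proof}

\subsection{Centralizers in $Q$}

We will use the following facts \cite[Chapters 8 and 15]{MR}. Let $R$ be the
algebra of differential operators on a smooth irreducible affine surface over a
field of characteristic zero. Then $R$ is a Noetherian domain of
Gelfand--Kirillov dimension $4$. Its quotients by nonzero right ideals have
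dimension at most $3$. Its nonzero finitely generated modules have dimension at
least $2$ (Bernstein's inequality). The way we combine them is taken from Joseph
\cite{J}.

\begin{proposition}\label{centralizer}
If $a$ is good, the centralizer of $\Delta_a$ in $Q$ is the field of rational
functions $\C(x_a,y_a)$.
\end{proposition}
\begin{proof}
Write $x=x_a$ and $y=y_a$. They commute, and their symbols $\eta_1^m,\eta_2^m$
are algebraically independent. Let $z\neq0$ commute with $\Delta_a$.

\emph{Step 1: the symbol of $z$ lies in $\C(\eta_1^m,\eta_2^m)$.}
Let $\Phi$ be the field of fractions of $\tilde F\otimes\tilde F$, with its
commuting derivations $\delta_1,\delta_2$. Their common kernel is $\C$. Write
the symbol of $z$ as $\eta_1^dg(\epsilon)$, where $\epsilon=\eta_2/\eta_1$ and
$g\in\Phi(\epsilon)$. Expand $g$ in a Laurent series $\sum_jg_j\epsilon^j$.
Poisson commutativity with $\eta_1^m-\eta_2^m$ means that
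$$
\delta_1g_j+\delta_2g_{j-m+1}=0\quad\text{for all } j .
$$
Suppose that $j$ is the least index with $g_j\notin\C$. Then $\delta_1g_j=0$,
so $\delta_2g_j$ is nonzero and is killed by $\delta_1$. Hence
$s=-g_{j+m-1}/\delta_2g_j$ satisfies $\delta_1s=1$. Specializing the second
variable at a general point contradicts (\ref{nonexact}).

Thus $g\in\C(\epsilon)$, and the symbol lies in $\C(\eta_1,\eta_2)$. It is
invariant under the Galois groups of both copies of $\tilde F/F$, which proves
the claim.

\emph{Step 2: $z$ commutes with $x$ and $y$.}
By Step 1 we can lower the order of $z$ by subtracting an element of $\C(x,y)$,
and we can repeat this. So $[x,z]$ and $[y,z]$ have arbitrarily negative order,
hence they vanish.

\emph{Step 3: $\pi z\in\De$ for some nonzero $\pi\in\C[x,y]$.}
Choose an affine open set $U\subset X$ on which $t$ is \'etale and the
coefficients of $a$ are regular. The algebra
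$R=\D(U)\otimes\D(U)^{\mathrm{op}}\simeq\D(U\times U)$ has skew field of
fractions $Q$. The right module $M=(R+zR)/R$ is generated by the class $[z]$,
and it is a proper quotient of $R$. So it has dimension at most $3$. By Step 2,
left multiplication by $x$ and $y$ acts on $M$ by endomorphisms.

If no nonzero polynomial kills $[z]$, then $\C(x,y)\otimes_{\C[x,y]}M$ is a
nonzero cyclic module over $\C(x,y)\otimes R$. Let $\mathcal W\ni1,x,y$ be a
finite-dimensional generating subspace of $R$. Let $d(n)$ be the largest number
of elements of $[z]\mathcal W^n$ that are independent over $\C(x,y)$. Their
products with the monomials $x^iy^j$, $i+j\leq n$, lie in $[z]\mathcal W^{2n}$
and are independent over $\C$. Thus $\dim[z]\mathcal W^{2n}\geq d(n)n^2/2$. By
Bernstein's inequality $M$ has dimension at least $4$, a contradiction.

\emph{Step 4.} The element $\pi z\in\De$ commutes with $\Delta_a$. Its symbol is
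polynomial in $\xi_1,\xi_2$, so by Step 1 it is a polynomial in
$\eta_1^m,\eta_2^m$. Induction on the order gives $\pi z\in\C[x,y]$.
\end{proof}

\section{Anticommutators and the skew field $E$}

\subsection{Rational functions of one good operator}

Fix a good element $a$, and put
$$
x=x_a,\qquad y=y_a,\qquad \kk=\C(x,y),\qquad \kk_0=\kk\cap E .
$$
The field $\kk_0$ contains $x-y$. We will show that it is almost all of $\kk$.

\begin{lemma}\label{finite}
The extension $\kk/\kk_0$ is finite.
\end{lemma}
\begin{proof}
By Lemma \ref{algebraic} there is a relation $x^n+\sum_{j<n}x^je_j=0$ with
$e_j\in E$. Take $n$ minimal. Commuting with $\Delta_a$ gives
$\sum_{j<n}x^j[\Delta_a,e_j]=0$, so $[\Delta_a,e_j]=0$ for all $j$. By
Proposition \ref{centralizer}, $e_j\in\kk_0$.
\end{proof}

In particular no translation $(x,y)\mapsto(x+c,y+c)$ with $c\neq0$ fixes
$\kk_0$ pointwise, since it has infinite order. The reflections
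$$
\sigma_c:(x,y)\mapsto(c-y,\,c-x),\qquad c\in\C,
$$
may do so.

Put $\cA=\kk\otimes\kk\otimes\kk$ and $\cA_0=\kk_0\otimes\kk_0\otimes\kk_0$, so
that $\cA$ is finite over $\cA_0$. Denote by $x_i,y_i$, $i=0,1,2$, the copies of
$x,y$ in the three factors. For letters $v,v'\in\{x,y\}$ define a linear map
$$
\mu_{vv'}:\cA\to Q,\qquad
\varphi_0\otimes\varphi_1\otimes\varphi_2\mapsto
\varphi_0\,v_b\,\varphi_1\,v'_b\,\varphi_2 .
$$
Expanding $\varphi_0\Delta_b\varphi_1\Delta_b\varphi_2$, we get
\begin{equation}\label{fourterms}
(\mu_{xx}-\mu_{xy}-\mu_{yx}+\mu_{yy})(\cA_0)\subset E .
\end{equation}
Since $x_b$ commutes with $y$ and $y_b$ commutes with $x$, the map $\mu_{vv'}$
vanishes on the ideal $I_{vv'}$, where
\begin{align*}
I_{xx}&=(y_0-y_1,\ y_1-y_2), & I_{xy}&=(y_0-y_1,\ x_1-x_2),\\
I_{yx}&=(x_0-x_1,\ y_1-y_2), & I_{yy}&=(x_0-x_1,\ x_1-x_2).
\end{align*}

Let $\alpha,\alpha',\gamma,\gamma'$ be indeterminates, and let $\Omega$ be an
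algebraic closure of $\C(\alpha,\alpha',\gamma,\gamma')$. Let
$\ev:\cA\to\Omega$ be evaluation at the three points
$$
P_0=(\alpha,\gamma),\qquad P_1=(\alpha',\gamma),\qquad P_2=(\alpha',\gamma').
$$
Its kernel is $I_{xy}$, and its image is a localization of
$\C[\alpha,\alpha',\gamma,\gamma']$. We claim that
\begin{equation}\label{kernel}
\ker\mu_{xy}=I_{xy}.
\end{equation}
Indeed, under $\mu_{xy}$ the variables $\alpha,\gamma$ act as left
multiplication by $x,y$, and $\alpha',\gamma'$ act as right multiplication by
$x,y$. So it is enough to check injectivity on polynomials. The monomials are
mapped to the elements $a^iba^j\otimes a^lba^n$ of $\De$, which are independent
by Lemma \ref{indep}.

\begin{lemma}\label{web}
{\bf (i)} The field of fractions of $\ev(\cA_0)$ is
$\C(\alpha,\alpha',\gamma,\gamma')$.

{\bf (ii)} The map $\ev$ does not vanish on $I_{xx}\cap\cA_0$ or on
$I_{yy}\cap\cA_0$. If it vanishes on $I_{yx}\cap\cA_0$, then some $\sigma_c$
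fixes $\kk_0$ pointwise.
\end{lemma}
\begin{proof}
Consider a homomorphism $\cA\to\Omega$ which agrees with $\ev$ on $\cA_0$ and
kills one of the ideals $I_{vv'}$. It is evaluation at three points
$\tilde P_i$, and $\tilde P_i$ is algebraic over $\C(P_i)$. The points
$\tilde P_0,\tilde P_1$ share a coordinate. This coordinate is algebraic over
both $\C(\alpha,\gamma)$ and $\C(\alpha',\gamma)$, hence over $\C(\gamma)$. In
the same way the coordinate shared by $\tilde P_1,\tilde P_2$ is algebraic over
$\C(\alpha')$. Write $\tilde P_1=(\tilde x,\tilde y)$. Both coordinates are
transcendental over $\C$, and $\tilde x-\tilde y=\alpha'-\gamma$.

For $I_{xx}$ or $I_{yy}$, one coordinate would be algebraic over both
$\C(\gamma)$ and $\C(\alpha')$, hence constant. This is impossible.

For $I_{yx}$, the element $\tilde x+\gamma=\tilde y+\alpha'$ is algebraic over
both fields, so it is a constant $c$. Then $\tilde P_1=\sigma_c(P_1)$, and
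$\sigma_c$ fixes $\kk_0$.

For $I_{xy}$, the element $\tilde x-\alpha'=\tilde y-\gamma$ is a constant, and
translation by it fixes $\kk_0$. So $\tilde P_1=P_1$. Since $x-y\in\kk_0$, also
$\tilde P_0=P_0$ and $\tilde P_2=P_2$.

The last case shows that the finite extension
$\C(\alpha,\alpha',\gamma,\gamma')$ of the field of fractions of $\ev(\cA_0)$
has only one embedding into $\Omega$ over that field. This proves (i). If $\ev$
vanishes on $I_{vv'}\cap\cA_0$, then its restriction to $\cA_0$ extends to the
integral extension $\cA/I_{vv'}$. So the first two cases prove (ii).
\end{proof}

\begin{proposition}\label{alternative}
Either $x_a\in E$, or $(u_a-c)^2\in E$ for some $c\in\C$.
\end{proposition}
\begin{proof}
If no $\sigma_c$ fixes $\kk_0$ pointwise, put $\varphi=x$. If some $\sigma_c$
does, put $\varphi=(x+y-c)^2$, which is fixed by $\sigma_c$. We show that
$\varphi\in E$.

By Lemma \ref{web}(ii) there is $r\in\cA_0\cap I_{xx}\cap I_{yy}$ with
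$\ev(r)\neq0$, and in the first case we may also take $r\in I_{yx}$. Put
$\mu=\mu_{xy}+\mu_{yx}$. By (\ref{fourterms}), $\mu(r\cA_0)\subset E$.

By Lemma \ref{web}(i) there are $r_1,r_2\in\cA_0$ with $\ev(r_2)\neq0$ and
$$
\rho:=(\varphi\otimes1\otimes1)\,r_2-r_1\in I_{xy}.
$$
In the second case $\sigma_c^{\otimes3}$ fixes $\rho$ and exchanges $I_{xy}$
with $I_{yx}$. So in both cases $r\rho\in I_{xy}\cap I_{yx}$, and therefore
$$
\varphi\,\mu(r_2r')=\mu(r_1r')\quad\text{for all } r'\in r\cA_0 .
$$
It remains to find $r'\in r\cA_0$ with $\mu(r_2r')\neq0$.

Put $A=\mu_{xy}(r_2r)$ and $A'=\mu_{yx}(r_2r)$. If $A+A'\neq0$, take $r'=r$.
Otherwise take $r'=(x_1-y_1)r$. Then
$$
\mu(r_2r')=Ax-yA+xA'-A'y=A(x+y)-(x+y)A=\mu_{xy}\big((x_2+y_2-x_0-y_0)\,r_2r\big),
$$
which is nonzero by (\ref{kernel}).
\end{proof}

\subsection{Polarization}

\begin{theorem}\label{generic}
There is a linear form $c$ on $L$, vanishing on $L'$, such that
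$$
u_{a-c(a)}\,u_{a'-c(a')}\in E\quad\text{for all } a,a'\in L .
$$
\end{theorem}
\begin{proof}
Let $\ell(a)$ and $q(a)$ be the classes of $u_a$ and $u_a^2$ in the complex
vector space $Q/E$. By Proposition \ref{alternative}, $q(a)\wedge\ell(a)=0$ for
good $a$. By Lemma \ref{dense} this holds for all $a\in L$.

Suppose first that $\ell(a)=0$ for a nonscalar $a$. If $\ell(a')\neq0$, then
$q(a')$ and $q(a+a')$ are multiples of $\ell(a')$, while $q(a)=0$. Using
(\ref{rel}) we get $(2u_a-\lambda)u_{a'}\in E$ for some $\lambda\in\C$. As
$2u_a-\lambda$ is a nonzero element of $E$, this contradicts $\ell(a')\neq0$. So
$\ell=0$, and we take $c=0$.

Otherwise $\ell$ has rank at least $2$. On a finite-dimensional subspace, choose
coordinates of $\ell$ such that $\ell_1,\ell_2$ are independent linear forms.
The equations $q_i\ell_j=q_j\ell_i$ show that $\ell_1$ divides $q_1$, and then
that $q=4c\,\ell$ for a linear form $c$. Put $\tilde a=a-c(a)$. Then
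$u_{\tilde a}^2=(u_a-2c(a))^2\in E$. Polarization and (\ref{rel}) give
$u_{\tilde a}u_{\tilde a'}\in E$. Finally
$$
E\ni[\Delta_{a'},u_{\tilde a}^2]=u_{\tilde a}\circ u_{[a',a]}
\equiv4c([a',a])\,u_{\tilde a}\pmod E .
$$
Since $u_{\tilde a}\notin E$ for nonscalar $a$, we get $c([a',a])=0$.
\end{proof}

\section{Classification of thick subalgebras}

From now on $L$ is thick and finitely generated. The operators $a-c(a)$ form a
finitely generated thick Lie algebra with the same adjoint operators and the
same derived algebra as $L$. In Sections 4.1 and 4.2 we replace $L$ by it, so
that
\begin{equation}\label{hyp}
u_au_{a'}\in E\quad\text{for all } a,a'\in L .
\end{equation}

\subsection{Preliminary results}

Our aim here is to find a nonscalar $z$ with $B_+u_zB_+\subset B$. All
congruences are modulo $B$.

Call a triple $(p,q,r)$ of elements of $L$ \emph{closed} if the sum $\{p,q,r\}$
of the six products of $p,q,r$ lies in $L$. We have
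$$
\{p,q,v\}=\tfrac14\big(3\,u_p\circ u_q+\Delta_p\circ\Delta_q\big)v ,
$$
and the operator on the right lies in $E$ by (\ref{hyp}). So, given finitely
many pairs $(p,q)$, there is a nonzero $\beta\in B$ such that all the triples
$(p,q,v)$ with $v\in\beta L$ are closed. By Lemma \ref{faithful},
$\beta L\neq0$.

Since $x_a$ and $y_a$ commute,
$3u_{a^2}\Delta_a=3\Delta_au_{a^2}=2\Delta_{a^3}+\Delta_a^3$. Polarizing this
identity, we find for a closed triple $(p,q,r)$ that
\begin{equation}\label{cubic}
\sum_{\mathrm{cyc}}u_{q\circ r}\Delta_p\equiv0,\qquad
\sum_{\mathrm{cyc}}\Delta_pu_{q\circ r}\equiv0 ,
\end{equation}
where the sums are over cyclic permutations of $p,q,r$.

\begin{lemma}\label{one}
For every nonzero $s\in L$ there is a nonzero $\beta\in B$ such that
$\Delta_su_z\Delta_s\equiv0$ for all $z\in u_s\beta L$.
\end{lemma}
\begin{proof}
The space $M=\operatorname{Hom}_\C(L,\De/B)$ is a right $B$-module, through the
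action of $B$ on $L$. For $p,q\in L$ and $\theta\in\De$, define
$\Xi_{pq}(\theta)\in M$ by
$$
l\mapsto\Delta_pu_{\theta l}\Delta_q+\Delta_qu_{\theta l}\Delta_p .
$$
It is right $B$-linear in $\theta$.

Let $(p,q,r)$ be closed. Choose $\beta\neq0$ such that $(p,q,v)$, $(q,r,v)$ and
$(r,p,v)$ are closed for all $v\in\beta L$. The first congruence in
(\ref{cubic}) for these three triples, followed by the second one for $(p,q,r)$,
gives
$$
\sum_{\mathrm{cyc}}\Delta_p\big(u_{r\circ v}\Delta_q+u_{q\circ v}\Delta_r\big)
\equiv-\sum_{\mathrm{cyc}}\Delta_pu_{q\circ r}\Delta_v\equiv0 .
$$
This says that $\beta$ kills $\Xi_{pq}(u_r)+\Xi_{qr}(u_p)+\Xi_{rp}(u_q)$.

Let $m_{pq}$ be the image of $\Xi_{pq}(u_s)$ in $M\otimes_BE$. By (\ref{hyp}),
$e_r:=u_s^{-1}u_r$ lies in $E$ for every $r\in L$. The image of $\Xi_{pq}(u_r)$
is $m_{pq}e_r$. Thus, for every closed triple,
\begin{equation}\label{linear}
m_{pq}e_r+m_{qr}e_p+m_{rp}e_q=0 .
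\end{equation}

Choose nonzero $p_1,p_2,p_3\in L$, one after the other, so that the triples
$(s,s,p_i)$, $(s,p_i,p_j)$ for $i\neq j$, and $(p_1,p_2,p_3)$ are closed. Write
$e_i=e_{p_i}$, and note that $e_s=1$. Applying (\ref{linear}) to these triples
in turn, we get
$$
m_{sp_i}=-\tfrac12m_{ss}e_i,\qquad
m_{p_ip_j}=\tfrac12m_{ss}(e_ie_j+e_je_i),\qquad
m_{ss}\{e_1,e_2,e_3\}=0 .
$$
The element $\{e_1,e_2,e_3\}$ of $E$ is nonzero, because its symbol is six times
the product of the symbols of the $e_i$. So $m_{ss}=0$, which means that
$\Xi_{ss}(u_s)$ is killed by a nonzero element of $B$.
\end{proof}

\begin{lemma}\label{several}
For every finite-dimensional subspace $S'\subset L$ there is a nonscalar
$z\in L'\circ L'$ such that $\Delta_su_z\Delta_s\equiv0$ for all $s\in S'$.
\end{lemma}
\begin{proof}
Choose nonzero $s_1,\dots,s_n\in S'$ whose squares span the symmetric square of
$S'$, and take $\beta_i$ for $s_i$ as in Lemma \ref{one}. Choose also a nonzero
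$s_0\in L'$, and put $\beta_0=1$. By (\ref{hyp}), all the elements
$u_{s_i}\beta_i$ lie in $u_{s_0}E$. Hence there is a nonzero $\theta$ belonging
to every $u_{s_i}\beta_iB$. By Lemma \ref{faithful}, $\theta L'$ contains a
nonscalar element $z$, and it has the required properties.
\end{proof}

Finite generation is used in the next statement.

\begin{proposition}\label{integral}
There is a nonscalar $z\in L'\circ L'$ with $B_+u_zB_+\subset B$.
\end{proposition}
\begin{proof}
Let $S$ be a finite-dimensional generating subspace of $L$. Put $S_2=S+[S,S]$
and $S'=S_2+[S_2,S_2]$, and take $z$ for $S'$ as in Lemma \ref{several}. Let
$\tau$ be the class of $u_z$ in the $B$-bimodule $\De/B$. In this bimodule we
write $p$ for $\Delta_p$. Then $p\tau q=-q\tau p$ for $p,q\in S'$.

For $r,p,q\in S_2$ put $\chi(r,p,q)=rp\tau q+p\tau qr$. This expression is
skewsymmetric in $p,q$. It is symmetric in $r,p$, because
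\begin{align*}
\chi(r,p,q)-\chi(p,r,q)&=[r,p]\tau q-q\tau pr+q\tau rp\\
&=[r,p]\tau q+q\tau[r,p]=0 .
\end{align*}
Hence $\chi=0$. In other words,
$$
r\omega=-\omega r\quad\text{for } r\in S_2,\ \omega\in S\tau S .
$$
Since $B_+=B\Delta_S=\Delta_SB$, it follows that the subbimodule
$\mathcal M=B_+\tau B_+$ equals both $B(S\tau S)$ and $(S\tau S)B$.

For $r,r'\in S$ we have $rr'\omega=\omega rr'$. So
$[r,r']\omega=\omega[r,r']=-[r,r']\omega$, and both sides vanish. Therefore
$[S,S]$ kills $\mathcal M$ on either side. The left and right annihilators of
$\mathcal M$ in $L$ are ideals, so $L'\mathcal M=\mathcal ML'=0$.

Now let $q\in L''$. Then $\Delta_q$ lies in $\Delta_{L'}B_+$ and in
$B_+\Delta_{L'}$. The class of $u_{[q,z]}$ is $q\tau-\tau q$, so
$B_+u_{[q,z]}B_+\subset B$. Since $L''$ is ample, $[q,z]$ is nonscalar for some
$q$, and we replace $z$ by it.
\end{proof}

\subsection{Construction of an associative algebra}

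We need four identities, valid in any associative algebra:
\begin{align}
[a\circ a',z]&=[a,a'\circ z]+[a',a\circ z],\label{i1}\\
(a\circ a')\circ z&=a\circ(a'\circ z)+[a',[a,z]],\label{i2}\\
2z^2\circ v&=z\circ(z\circ v)+[z,[z,v]],\label{i3}\\
[z,z']\circ v&=[z,z'\circ v]-z'\circ[z,v].\label{i4}
\end{align}
Let $N=\{v\in\D\mid[v,L]\subset L\}$ be the normalizer of $L$. It also
normalizes $L'$ and $L''$. Put
$$
\cP=\{\theta\in\De\mid B_+\theta B_+\subset B\},\qquad
T=\{z\in L'\circ L'\mid u_z\in\cP\}.
$$
The space $\cP$ is a $B$-bimodule containing $B$. Since
$\Delta_{L'}\subset B_+B_+$ and $L'=B_+L$, we have
\begin{equation}\label{P}
\cP\Delta_{L'}\cP\subset\cP,\qquad \cP L'\subset N .
\end{equation}
For $v\in N$ the derivation $[\Delta_v,\cdot\,]$ preserves $B$ and $B_+$, so $T$
is $N$-stable. By (\ref{i1}) and (\ref{P}), $[T,T]\subset[L',N]\subset L'$. By
Proposition \ref{integral}, $T$ is nonscalar. Hence
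$$
J=[L'',T]
$$
is a nonscalar $N$-stable subspace of $T$.

\begin{lemma}\label{products}
If $z_1\in T$ and $z_2,\dots,z_n\in J$, then $u_{z_1}\cdots u_{z_n}\in\cP$.
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=1$ being the definition of $T$. Put
$\pi=u_{z_3}\cdots u_{z_n}$. By induction, $\pi\in\cP$ and $u_z\pi\in\cP$ for
all $z\in T$. For $z,z'\in T$, let $\Pi(z,z')$ be the class of $u_zu_{z'}\pi$ in
$\De/\cP$. It is symmetric in $z,z'$, because
$[u_z,u_{z'}]=\Delta_{[z,z']}\in B$. For $q\in L'$ we have
$u_z\Delta_qu_{z'}\pi\in\cP$ by (\ref{P}). Using this and the symmetry,
$$
\Delta_q\Pi(z,z')=\Pi([q,z],z')=\Pi(z,[q,z']).
$$
So, for $q,q'\in L'$, both $\Delta_q\Delta_{q'}\Pi(z,z')$ and
$\Delta_{q'}\Delta_q\Pi(z,z')$ equal $\Pi([q',z],[q,z'])$. Hence
$\Pi(z,[[q,q'],z'])=0$, that is, $\Pi(T,J)=0$.
\end{proof}

Let $Y$ be the smallest subspace containing $L'$ with $J\circ Y\subset Y$. By
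Lemma \ref{products} and (\ref{P}), $Y\subset N$. Since $J$ and $L'$ are
$N$-stable, so is $Y$. In particular $Y$ is a Lie algebra. Define
$$
V_+=\{z\in Y\circ Y\mid z\circ Y\subset Y\},\qquad
V_-=\{v\in Y\mid v\circ Y\subset V_+\}.
$$

\begin{lemma}\label{pair}
The spaces $V_\pm$ are nonscalar and $N$-stable, $V_-\subset N$, and
$$
V_\varepsilon\circ V_{\varepsilon'}\subset V_{\varepsilon\varepsilon'},\qquad
[V_\varepsilon,V_{\varepsilon'}]\subset V_{-\varepsilon\varepsilon'},
\qquad \varepsilon,\varepsilon'=\pm .
$$
\end{lemma}
\begin{proof}
Both spaces are $N$-stable by construction, and $V_-\subset Y\subset N$. This
gives the inclusions for $[V_-,V_\pm]$. The inclusion $V_-\circ V_-\subset V_+$
holds by definition. By (\ref{i1}), $[V_+,V_+]\subset Y$.

Let $z\in V_+$. By (\ref{i3}), $z^2\circ Y\subset Y$. Writing one of the factors
of $z\circ z$ as a sum of elements $a\circ a'$ with $a,a'\in Y$, we see from
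(\ref{i2}) that $z^2\in Y\circ Y$. So $V_+\circ V_+\subset V_+$.

Now (\ref{i4}) gives $[V_+,V_+]\circ Y\subset V_+$, so $[V_+,V_+]\subset V_-$.
For $v\in V_-$ and $v'\in Y$, identity (\ref{i2}) gives
$$
(z\circ v)\circ v'=z\circ(v\circ v')+[v,[z,v']]\in V_+ ,
$$
so $V_+\circ V_-\subset V_-$. Finally $V_+\supset J$ and $V_-\supset[J,J]$, and
these are nonscalar by Lemmas \ref{ample} and \ref{faithful}.
\end{proof}

\subsection{The classification theorem}

We can now state and prove the main result.

\begin{theorem}\label{main}
Let $L\subset\D$ be a finitely generated Lie subalgebra whose growth is faster
than linear. Then $L$ has a nonscalar ideal $I$ such that the associative
algebra $C$ generated by $I$ (without adjoining a unit) is noncommutative and
satisfies one of the following:
\begin{enumerate}
\item $\mathfrak g:=[C,C]$ is contained in $L$;
\item $C$ has an antiinvolution $*$, commuting with $\ad L$, such that
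$K=\{a\in C\mid a^*=-a\}$ contains $I$ and $\mathfrak g:=[K,K]$ is contained in
$L$.
\end{enumerate}
In both cases $\mathfrak g$ is an ideal of $L$, and $L/\mathfrak g$ has at most
linear growth. Moreover $L$ acts on $C$ by derivations, and only the scalars in
$L$ act trivially.
\end{theorem}
\begin{proof}
By Corollary \ref{growth}, $L$ is thick. We apply Sections 4.1 and 4.2 to the
shifted algebra. We will find $I$ and $\mathfrak g$ inside $L'$, so the shift
does not affect the conclusion.

Since $2aa'=a\circ a'+[a,a']$, Lemma \ref{pair} shows that $V_++V_-$ is an
associative algebra and that $V_+\cap V_-$ is a two-sided ideal in it. There are
two cases.

If $V_+\cap V_-\neq0$, put $V=V_+\cap V_-$. This space is closed under all
powers. It is nonscalar, as it contains $v$ and $vV_-$ for some $v\neq0$.

If $V_+\cap V_-=0$, put $V=V_-$. This space is closed under odd powers. By Lemma
\ref{pair}, the map equal to $\pm1$ on $V_\pm$ is an antiinvolution $*$ of
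$V_+\oplus V_-$, and it commutes with $\ad L$.

In both cases $V$ is a nonscalar $N$-stable subspace of $N$. So $I=[L',V]$ is a
nonscalar ideal of $L$, contained in $L'\cap V$. By the
Poincar\'e--Birkhoff--Witt theorem and polarization, $C$ is spanned by the
powers $a^n$, with $a\in I$ and $n\geq1$. In the first case $C\subset V$. In the
second case $C$ is $*$-stable, and $K\subset V$ is spanned by the odd powers.

Let $a\in I$ and $v\in V$, and let $n$ be odd in the second case. We have
$$
[a^n,v]=\Big[a,\sum_{i+j=n-1}a^iva^j\Big].
$$
The sum is the coefficient of $\epsilon$ in $(a+\epsilon v)^n$, so it lies in
$V$. Therefore $[a^n,v]\in[L',N]\subset L'$. This proves
$\mathfrak g\subset L'$ in both cases.

The spaces $C$, $K$ and $\mathfrak g$ are $L$-stable. Since $I$ is ample, only
scalars commute with it, and $\mathfrak g\supset[I,I]$ is nonscalar. The
statement about $L/\mathfrak g$ follows from Corollary \ref{growth}(ii).
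\end{proof}

\begin{remark}
The quotient $L/\mathfrak g$ can be infinite-dimensional for every choice of
$I$. The operators $t^i\partial^j$ with $i\leq1$ span a Lie subalgebra of
$\C[t,t^{-1}][\partial]$. Let $L$ be generated by $t^{-1}\partial^2$,
$\partial^2$, $t\partial^2$ and $t\partial^3$. It is thick. Taking the
coefficient of $t$ maps it onto an infinite-dimensional Lie algebra of vector
fields on a line. If $a\in I$ had degree $1$ in $t$, and $v\in I$ did not
commute with $a$, then the elements $[a^n,v]\in L$, for odd $n$, would have
unbounded degree in $t$. So $I$, and hence $\mathfrak g$, lies in the kernel of
this map.
\end{remark}

\subsection{An application to simple Lie algebras}

Herstein \cite{H} showed that $[C,C]$ and $[K,K]$ are simple modulo their
centers when $C$ is simple, apart from exceptions of small dimension. For
differential operators we obtain the converse.

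\begin{corollary}\label{simple}
Let $L\subset\D$ be a finitely generated Lie subalgebra of faster than linear
growth, all of whose proper ideals consist of scalars. Then the associative
algebra $C$ generated by $L$ is simple. Either $L=[C,C]$, or $L=[K,K]$, where
$K$ is the space of skew elements for an antiinvolution of $C$.
\end{corollary}
\begin{proof}
In Theorem \ref{main} we must have $I=\mathfrak g=L$. It remains to prove that
$C$ is simple. Let $\mathfrak a$ be a nonzero ideal of $C$. In the first case
put $\mathfrak a_0=\mathfrak a$, and in the second put
$\mathfrak a_0=\mathfrak a\cap K$. Take a nonzero $a\in\mathfrak a$. Then
$\mathfrak a_0$ contains $aL$ in the first case, and $(aa^*)\circ L$ in the
second. So it is ample by Lemma \ref{faithful}. Hence $[L,\mathfrak a_0]$ is a
nonscalar ideal of $L$ contained in $\mathfrak a$. It follows that
$L\subset\mathfrak a$, and $\mathfrak a=C$.
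\end{proof}

\subsection{An application to the Weyl algebra}

The theorem also lists the obstructions to generating $A_1$ by commutators.

\begin{corollary}
Let $L\subset A_1$ be the Lie algebra generated by $a_1,\dots,a_n$. Then $L=A_1$
if and only if the following three conditions hold:
\begin{enumerate}
\item $L$ contains three operators of the same order $m\geq2$ with linearly
independent leading coefficients;
\item the only unital associative subalgebras of $A_1$ stable under all the
$\ad a_i$ are $\C$ and $A_1$;
\item there is no antiinvolution of $A_1$ for which all the $a_i+a_i^*$ are
scalars.
\end{enumerate}
If only the first two conditions hold, then $[K,K]\subset L\subset K+\C$, where
$K$ is the space of skew elements for an antiinvolution of $A_1$.
\end{corollary}
\begin{proof}
Assume 1 and 2, and take $C$ as in Theorem \ref{main}. By 2, $C+\C=A_1$. So $C$
is a nonzero ideal of $A_1$, and $C=A_1$. In the first case of the theorem,
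$L\supset[A_1,A_1]=A_1$. In the second case $[K,K]\subset L$. Moreover, for
$a\in L$, the fact that $\ad a$ commutes with $*$ means that $a+a^*$ is central.
So $L\subset K+\C$, and 3 fails.

Conversely, let $L=A_1$. Condition 1 is clear. A nonscalar subspace stable under
$\ad t$ and $\ad\partial$ contains a nonscalar element of
$\C t+\C\partial+\C$, and the adjoint operator of such an element is surjective
on $A_1$. This gives 2. If 3 failed, we would have $A_1=K+\C$. This is
impossible, because the square of a nonzero element of $K$ is nonscalar and
symmetric.
\end{proof}

\end{document}
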